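\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\P{\mathbb P}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\bH{\mathbb H}
\def\Ql{\mathbb Q_\ell}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cZ{\mathcal Z}
\def\cE{\mathcal E}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\Hdg{\operatorname{Hdg}}
\def\Gal{\operatorname{Gal}}
\def\Lb{\overline L}

\title{Connectivity theorem and Beilinson-Hodge cycles\\
for open complete intersections\\ with arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

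\begin{document}
\maketitle

\begin{description}
\item[\S0] Introduction
\item[\S1] Koszul cohomology and logarithmic forms
\item[\S2] Proof of the connectivity theorem
\item[\S3] Noether-Lefschetz locus with arbitrary boundary
\item[\S4] Optimality of the estimates
\item[\S5] The Tate version
\item[\S6] Implication on Chow groups and $K_1$ of surfaces
\item[] References
\end{description}

\setcounter{section}{-1}
\section{Introduction}

Much of what the infinitesimal method in Hodge theory says about a very
general complete intersection is contained in Nori's connectivity theorem [N].
It gives the Noether-Lefschetz theorem, the theorem of Green and Voisin on
Abel-Jacobi maps, and their analogs for regulator maps (cf.\ [G2], [MS]).
These results describe cohomological invariants of cycles. To reach a cycle
itself, one should study the complement of its support. The difficulty is that
this support is in general singular, and that it is chosen after the complete
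intersection. No transversality is available.

In this paper we prove that both the Lefschetz theorem and Nori's theorem
survive the removal of \emph{any} closed subset defined by equations of lower
degree. We apply this to the following two problems.

\begin{description}
\item[(0-1)] (Beilinson's Hodge conjecture)
For a smooth complex variety $U$ put
$$\Hdg^{p}H^q(U)=\Hom_{MHS}(\Q,H^q(U,\Q(p))).$$
The elements of $\Hdg^qH^q(U)$ are the Beilinson-Hodge cycles. We say that the
conjecture holds for $U$ in degree $q$ if the regulator map
$CH^q(U,q)\otimes\Q\to\Hdg^qH^q(U)$ is surjective (cf.\ [J], [AS1]).
\item[(0-2)] (Lefschetz conjectures for Chow groups)
Let $X$ be a smooth complete intersection of dimension $m$ in a smooth
projective variety $P$. One expects the map
$CH^p(P)\otimes\Q\to CH^p(X)\otimes\Q$ to be surjective for $2p<m$
(Hartshorne [H]), and for $p<m$ if $X$ is very general of large multi-degree
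(Nori [N]; see also [P]). The same is expected for higher Chow groups in the
corresponding ranges.
\end{description}

Asakura and Saito [AS1] studied (0-1) for the complement in $X\subset\P^n$ of
smooth hypersurfaces which meet each other and $X$ transversally. They
estimated the codimension of the locus where non-trivial Beilinson-Hodge cycles
appear. The connectivity theorems for open varieties in [AS2] and [Ag] also
assume transversality, and M.~Saito [Sa] treats complements of sufficiently
general hypersurfaces.

\medbreak
We now introduce the setup. We work over $\C$. Let $P\subset\P^N$ be a smooth
connected projective variety of dimension $n\geq2$, with $N=n$ when $P=\P^n$.
Write $R^d=H^0(\P^N,\cO(d))$. Fix $d_1,\dots,d_r\geq1$ with $1\leq r<n$ and put
$$m=n-r,\qquad \delta=\min_i d_i,\qquad R=\bigoplus_iR^{d_i},\qquad
\cE=\bigoplus_i\cO_{\P^N}(d_i).$$
Let $S\subset R$ be the open set of those $f=(f_1,\dots,f_r)$ for which the
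divisors $X_i=\{f_i=0\}$ of $P$ are smooth and meet transversally. Put
$X=\bigcap X_i$. Fix $\rho\geq1$ such that $\Omega^a_P$ is $(a+\rho)$-regular
in the sense of Castelnuovo and Mumford for every $a$.

Let $T$ be a smooth connected affine variety with a morphism $\phi:T\to S$.
Let $\cX=\bigcap\cX_i\subset P_T=P\times T$ be the induced family. A closed
subset $\cW\subset P_T$ is \emph{defined in degree $e$} if it is the common zero
set of some elements of $R^e\otimes\cO(T)$. The empty set is defined in
degree $0$. We put
\begin{description}
\item[(0-3)] \qquad $\cZ=\cX\cap\cW,\qquad \cV=P_T\setminus\cW,\qquad
\cU=\cX\setminus\cZ.$
\end{description}
When $T$ is a point we write $W,Z,V,U$. Nothing is assumed on the singularities
of $\cW$, on its position relative to $\cX$, or on the way it varies over $T$.

\begin{definition}
We say that $\phi$ has defect $\leq c$ if, at every point of $T$, the image of
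$d\phi$ has codimension $\leq c$ in $R$ and generates $\cE$.
\end{definition}

A smooth morphism has defect $0$. Our main result is the following. Singular
cohomology has rational coefficients, and $F^\bullet$ is the Hodge filtration
on its complexification.

\begin{theorem}\label{main}
Let $\cW$ be defined in degree $e<\delta$.
\begin{description}
\item[(1)] $H^k(\cV,\cU)=0$ for $k\leq m$.
\item[(2)] Assume that $P=\P^n$ and that $\phi$ has defect $\leq c$. Then
$F^pH^k(\cV,\cU)=0$ if
$$k-p\leq m\quad\text{and}\quad (n+p-k)\delta-e\geq k+r+c.$$
\item[(3)] Assume that $\phi$ is smooth. Then $F^pH^k(\cV,\cU)=0$ if
$k-p\leq m$ and $\delta-e\geq k+\rho$.
\end{description}
In particular, if $\phi$ is smooth, then $H^k(\cV,\cU)=0$ for all $k\leq2m$ as
soon as $\delta-e\geq2m+\rho$, or $P=\P^n$ and $r\delta-e\geq2m+r$.
\end{theorem}

For $\cW=\emptyset$ these are the theorems of Lefschetz and Nori. The condition
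$e<\delta$ cannot be weakened (cf.\ \S4).

The first application is a Noether-Lefschetz theorem which holds for all
boundaries at once. Let $P=\P^n$ and $1\leq p\leq m$. Let $S^p_{NL}(e)$ be the
set of those $f\in S$ for which there \emph{exists} $W$, defined in degree $e$,
such that
$$\Hdg^pH^m(V)\to\Hdg^pH^m(U)$$
is not bijective.

\begin{theorem}\label{NL}
For $e<\delta$, the set $S^p_{NL}(e)$ is a countable union of locally closed
subvarieties of $S$, each of codimension at least
$$(p+r-1)\delta-e-n.$$
For plane curves of degree $d$ the bound is attained for all $1\leq e\leq d-2$.
\end{theorem}

\begin{corollary}\label{BH}
Let $W\subset\P^n$ be defined in degree $e<\delta$. Assume that $q<m$, or that
$q=m$ and $f\notin S^m_{NL}(e)$. Then Beilinson's Hodge conjecture in degree $q$
holds for $U$ if it holds for $V$. It holds in each of the following cases.
\begin{description}
\item[$(i)$] $q=2$ and $W$ is arbitrary.
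\item[$(ii)$] $W$ is a union of hyperplanes in arbitrary position.
\item[$(iii)$] $W$ is a simple normal crossing divisor on $\P^n$, in arbitrary
position relative to $X$.
\end{description}
\end{corollary}

The second application concerns (0-2). Write $CH^p_Z(X,j)$ for the higher Chow
group with supports in $Z$. We call $f$ very general if its coefficients are
algebraically independent over a countable algebraically closed field of
definition of $P\subset\P^N$.

\begin{theorem}\label{chow}
Let $p\geq1$ and $j\in\{0,1\}$. Let $W\subset P$ be defined in degree
$e<\delta$, and assume that $Z=X\cap W$ has codimension $\geq p-1$ in $X$. Then
$$CH^p_W(P,j)\otimes\Q\to CH^p_Z(X,j)\otimes\Q$$
is surjective in each of the following cases.
\begin{description}
\item[(1)] $2p-j<m$, and $f\in S$ is arbitrary.
\item[(2)] $p-j<m$, $P=\P^n$, $f$ is very general, and
$(n-p+j-1)\delta\geq2p-j+r+1$.
\item[(3)] $p-j<m$, $f$ is very general, and $\delta-e\geq2m+\rho$.
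\end{description}
Hence every class of $CH^p(X,j)\otimes\Q$ supported on $Z$ comes from $P$.
\end{theorem}

No bound is imposed on the degree of the cycle. The simplest cases are the
following.

\begin{corollary}\label{hyp}
Let $X\subset\P^n$ be a smooth hypersurface of degree $d$ with hyperplane
class $h$. Let $Y$ be any hypersurface of degree $<d$.
\begin{description}
\item[(1)] If $n=3$, $d\geq5$ and $X$ is very general, every class of
$CH^2(X,1)\otimes\Q$ supported on $X\cap Y$ lies in $h\cdot(\C^*\otimes\Q)$.
In particular the regulator map to Deligne cohomology is injective on such
classes.
\item[(2)] If $n=4$, $d\geq6$ and $X$ is very general, or if $n\geq6$ and $X$ is
arbitrary, every class of $CH^2(X)\otimes\Q$ supported on $X\cap Y$ is a
multiple of $h^2$.
\end{description}
\end{corollary}

We make some remarks on these results.
\begin{description}
\item[$(i)$] We do not prove (0-2) in full, nor (0-1) for all open subsets of
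$X$. Supports which require equations of degree $\geq\delta$ are out of reach,
since Theorem~\ref{main} is false for them. For the same reason
Theorem~\ref{NL} does not contain the theorem of [AS1], which allows
transversal boundaries of any degree.
\item[$(ii)$] Wu [Wu], and recently Chen and Yang [CY], describe subvarieties of
small degree on general hypersurfaces. Ravindra [Ra] treats arithmetically
Gorenstein curves; see also [RR]. These theorems concern the subvarieties
themselves, whereas ours concern cycles modulo torsion. For comparison, an
irreducible curve of degree $\gamma$ in $\P^4$ lies on a hypersurface of degree
$d-1$ as soon as $\gamma(d-1)+1<\binom{d+3}4$.
\item[$(iii)$] Equations of degree $<d$ also play a special role in the
arguments with split normal sequences of [EGPS] and [V].
\end{description}

The proof of Theorem~\ref{main} follows Nori in reducing the vanishing of
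relative cohomology to that of a piece of the Hodge filtration. It uses Green's
technique for Koszul cohomology [G1], and regularity as in [P]. Since $\cW$ is
arbitrary, logarithmic forms along $\cW$ must be replaced by the pole order
filtration, which contains the Hodge filtration by an argument of Deligne and
Dimca [DD]. The new point is an iteration (Lemma~\ref{trade} and
Proposition~\ref{iterate}). A relative class can be made to vanish to one more
order along a hypersurface $\cX_i$, at the price of one more pole along $\cW$.
Each step lowers the twist by $d_i-e>0$, so that the class eventually lies in a
group which vanishes.

The paper is arranged as follows. The coherent vanishing theorems are proved in
\S1 and Theorem~\ref{main} in \S2. The estimate of Theorem~\ref{NL} and
Corollary~\ref{BH} are deduced in \S3, and optimality is discussed in \S4.
The $\ell$-adic analog of Corollary~\ref{BH} is given in \S5, and
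Theorem~\ref{chow} is proved in \S6.

\section{Koszul cohomology and logarithmic forms}

For a subspace $E\subset R$ which generates $\cE$, let
$M_E=\Ker(E\otimes\cO_{\P^N}\to\cE)$. This is a vector bundle.

\begin{lemma}\label{koszul}
\begin{description}
\item[(1)] If $\mathcal G$ is a $\mu$-regular coherent sheaf on $\P^N$, then
$\mathcal G\otimes\wedge^aM_R$ is $(\mu+a)$-regular.
\item[(2)] If $E$ has codimension $\leq c$ in $R$, then
$H^j(\P^N,\wedge^aM_E(l))=0$ whenever
$$j\geq1,\qquad l\geq-N,\qquad l+(j-1)\delta\geq a-j+c.$$
\end{description}
\end{lemma}

\begin{proof}
We have $M_R=\bigoplus M_i$ with $M_i=\Ker(R^{d_i}\otimes\cO\to\cO(d_i))$. The
defining sequence shows that $M_i$ is $1$-regular. Regularity is subadditive
under tensor product with a vector bundle ([L, 1.8.9]), and $\wedge^aM_R$ is a
direct summand of $M_R^{\otimes a}$. This proves (1).

For $E=R$ we prove (2) for every bundle $\bigotimes_i\wedge^{a_i}M_i$ with
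$\sum a_i=a$, by induction on $a$. The case $a=0$ holds because $l\geq-N$. The
case $j=1$ holds because the bundle is $a$-regular. Let $j\geq2$ and, say,
$a_1\geq1$. With $B=\bigotimes_{i\geq2}\wedge^{a_i}M_i$ we have an exact sequence
$$0\to\wedge^{a_1}M_1\otimes B(l)\to\wedge^{a_1}R^{d_1}\otimes B(l)
\to\wedge^{a_1-1}M_1\otimes B(l+d_1)\to0.$$
By induction, $H^j$ of the middle term and $H^{j-1}$ of the right term vanish.
So $H^j$ of the left term vanishes.

In general we argue as in [G1], by induction on the codimension of $E$ and
descending induction on $j$. Choose $E\subset E'\subset R$ with $\dim E'/E=1$.
Then $M_{E'}/M_E\cong\cO$, which gives
$$0\to\wedge^{a+1}M_E\to\wedge^{a+1}M_{E'}\to\wedge^aM_E\to0.$$
Both $H^j(\wedge^{a+1}M_{E'}(l))$ and $H^{j+1}(\wedge^{a+1}M_E(l))$ vanish by
induction, and (2) follows.
\end{proof}

Let $\pi:P_T\to T$ be the projection and put $D=\cX_1+\dots+\cX_r$. In the next
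statement the differential forms are taken over $\C$, and not over $T$.

\begin{proposition}\label{vanish}
Let $0\leq b<n$ and $\nu\geq1$. We have
$$R^b\pi_*\bigl(\Omega^a_{P_T}(\log D)\otimes\cO_P(-\nu)\bigr)=0$$
in each of the following cases.
\begin{description}
\item[$(i)$] $a=0$, or $\nu$ is sufficiently large.
\item[$(ii)$] $P=\P^n$, $\phi$ has defect $\leq c$, and
$\nu+(n-b-1)\delta\geq a+b+1+c$.
\item[$(iii)$] $\phi$ is smooth and $\nu\geq a+b+\rho$.
\end{description}
\end{proposition}

\begin{proof}
It suffices to prove the vanishing on each fiber of $\pi$. Fix $t\in T$ and let
$\Theta$ be the restriction of $T_{P_T}(-\log D)$ to $P\times\{t\}$. Put
$j=n-b\geq1$. By Serre duality we must show
$$H^j(P,\omega_P\otimes\wedge^a\Theta(\nu))=0.$$
In case $(i)$ this follows from Kodaira's theorem, or from Serre's vanishing
theorem applied uniformly over $T$.

In the other cases let $\tau$ be the tangent space of $T$ at $t$ and put
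$E=d\phi(\tau)$. The divisors $\cX_i$ are flat over $T$, so
$$\Theta=\Ker\Bigl(T_P\oplus(\tau\otimes\cO_P)\to\bigoplus_i\cO_{X_i}(d_i)\Bigr).$$
On the second summand the map is the composite of the surjections
$$\tau\otimes\cO_P\to E\otimes\cO_P\to\cE|_P\to\bigoplus_i\cO_{X_i}(d_i).$$
Their kernels are a trivial bundle, $M_E|_P$ and $\cO_P^{\,r}$. Hence $\Theta$
has a filtration whose graded pieces are these three bundles and $T_P$. It is
therefore enough to show
\begin{description}
\item[(1-1)] \qquad
$H^j(P,\omega_P\otimes\wedge^vT_P\otimes\wedge^{a'}M_E(\nu))=0$\quad for
$0\leq v\leq n$ and $a'\leq a$.
\end{description}

In case $(iii)$ we have $E=R$, and $\omega_P\otimes\wedge^vT_P=\Omega_P^{n-v}$
is $(n+\rho)$-regular. Since $\nu+j\geq n+\rho+a$, (1-1) follows from
Lemma~\ref{koszul}(1).

In case $(ii)$ the exterior powers of the Euler sequence have the form
$0\to\wedge^{v-1}T_P\to\cO(v)^{\oplus}\to\wedge^vT_P\to0$. They reduce (1-1) to
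$$H^{j+w}(\P^n,\wedge^{a'}M_E(l))=0,\qquad l=\nu-n-1+v-w,\quad 0\leq w\leq v.$$
Here $l\geq-n$, and $l+(j-1)\delta\geq a+b+c-n=a-j+c$. So
Lemma~\ref{koszul}(2) applies.
\end{proof}

\section{Proof of the connectivity theorem}

We begin with two general lemmas. Let $Q$ be a smooth connected
quasi-projective variety and $D$ a simple normal crossing divisor on $Q$. Let
$Y$ be an effective divisor having no component in common with $D$. Put
$K^\bullet=\Omega^\bullet_Q(\log D)(-D)$. By the algebraic de Rham theorem,
$$H^k:=H^k(Q\setminus Y,D\setminus Y;\C)=\bH^k(Q,K^\bullet(*Y)).$$
For $s\in\mathbb Z$ let $K_s\subset K^\bullet(*Y)$ be the subcomplex with
$$K_s^a=K^a((s+a)Y).$$
Let $K_s^{\geq p}$ be its part in degrees $\geq p$. The first lemma is a
relative form of the theorem of Deligne and Dimca [DD].

\begin{lemma}\label{pole}
$F^pH^k$ is contained in the image of $\bH^k(Q,K_{1-p}^{\geq p})$.
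\end{lemma}

\begin{proof}
Choose a smooth projective compactification of $Q$ on which the boundary and
the closure of $D$ form a simple normal crossing divisor. Add the boundary to
the closure of $Y$. The assertion for these data implies the assertion for $Q$
by restriction. So we may assume that $Q$ is projective, of dimension $w$.

Let $A_s$ be the complex with $A_s^b=\Omega^b_Q(\log D)(-(s+w-b)Y)$. The wedge
product is a map of complexes $K_s\otimes_\C A_s\to\Omega_Q^\bullet$, and
$K_s^a\otimes A_s^{w-a}\to\Omega^w_Q$ is a perfect pairing of vector bundles.
Let $A_s^{\leq w-p}$ be the quotient complex in degrees $\leq w-p$. By Serre
duality and the five lemma, the pairings
\begin{description}
\item[(2-1)] \qquad
$\bH^k(Q,K_s^{\geq p})\times\bH^{2w-k}(Q,A_s^{\leq w-p})\to H^{2w}(Q,\C)=\C$
\end{description}
are perfect for all $s$ and $p$.

Let $\sigma:Q'\to Q$ be a log resolution of $D+Y$ which is an isomorphism over
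$Q\setminus Y$. Let $Y'=\sigma^{-1}(Y)_{red}$ and let $D'$ be the strict
transform of $D$. Put
$$K'=\Omega^\bullet_{Q'}(\log(D'+Y'))(-D'),\qquad
A'=\Omega^\bullet_{Q'}(\log(D'+Y'))(-Y').$$
These complexes are paired into $\Omega^\bullet_{Q'}$ in the same way. The
complex $K'$ is resolved, term by term, by the de Rham complexes with
logarithmic poles along $Y'$ of $Q'$ and of the intersections of components of
$D'$. Hence $F^pH^k$ is the image of $\bH^k(Q',K'^{\geq p})$ by [D1].

Let $\xi\in F^pH^k$ come from $\xi_0\in\bH^k(Q',K'^{\geq p})$. For $b\leq w-p$
we have $A^b_{1-p}\subset\Omega^b_Q(\log D)(-Y)$. So $\sigma^*$ maps
$A_{1-p}^{\leq w-p}$ to $A'^{\leq w-p}$. By (2-1) there is
$\xi_1\in\bH^k(Q,K_{1-p}^{\geq p})$ such that
$\langle\xi_1,\eta\rangle=\langle\xi_0,\sigma^*\eta\rangle$ for all $\eta$. We
claim that $\xi_1$ maps to $\xi$.

Choose $s_0$ and $\xi_2\in\bH^k(Q,K_{s_0})$ mapping to $\xi$. The direct limit
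over $u$ of $\bH^k(Q',K'(u\sigma^*Y))$ is $H^k$. Hence $\xi_0$ and
$\sigma^*\xi_2$ have the same image in this group for some large $u$. For $s$
large, $\sigma^*$ maps $A_s$ into $A'(-u\sigma^*Y)$. So for all
$\eta\in\bH^{2w-k}(Q,A_s)$ we get
$$\langle\xi_2,\eta\rangle=\langle\sigma^*\xi_2,\sigma^*\eta\rangle
=\langle\xi_0,\sigma^*\eta\rangle=\langle\xi_1,\eta\rangle.$$
By (2-1) with $p=0$, the classes $\xi_1$ and $\xi_2$ agree in $\bH^k(Q,K_s)$.
This proves the claim.
\end{proof}

Fix a component $D_1$ of $D$. For $u\geq0$ consider the subcomplex
$$C(p,u,s)=K_s^{\geq p}(-uD_1)\subset K^\bullet(*Y).$$
Let $I(p,u,s)\subset H^k$ be the image of $\bH^k(Q,C(p,u,s))$.

\begin{lemma}\label{trade}
$I(p+1,u,s)\subset I(p,u+1,s+1)$.
\end{lemma}

\begin{proof}
By the long exact sequence of hypercohomology, it suffices to show that the
natural map
\begin{description}
\item[(2-2)] \qquad $C(p+1,u,s)\to C(p,u,s+1)/C(p,u+1,s+1)$
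\end{description}
is homotopic to zero. Take local coordinates with $D=\{x_1\cdots x_l=0\}$ and
$D_1=\{x_1=0\}$, and a local equation $g$ of $Y$. Put
$\theta=x_1\partial/\partial x_1$. The restriction of $\theta$ to $D_1$ is the
residue map on $\Omega^1_Q(\log D)$. So $\theta$ is independent of the
coordinates modulo $x_1T_Q(-\log D)$.

A local section of $C(p+1,u,s)$ of degree $a$ has the form
$$\alpha=x_1^{u+1}x_2\cdots x_l\,g^{-(s+a)}\,\omega,\qquad
\omega\in\Omega^a_Q(\log D).$$
The contraction $\iota_\theta\alpha$ is a section of $C(p,u,s+1)$ of degree
$a-1$. Its class modulo $C(p,u+1,s+1)$ is independent of the coordinates. Thus
$\iota_\theta$ defines a global map of degree $-1$ between the two sides
of (2-2).

We have $\theta(g)\in(x_1)$, and the Lie derivative $L_\theta\omega$ lies in
$x_1\Omega^a_Q(\log D)$. By Cartan's formula
$$(d\iota_\theta+\iota_\theta d)\alpha=L_\theta\alpha\equiv(u+1)\alpha
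\pmod{C(p,u+1,s+1)}.$$
Hence $\iota_\theta/(u+1)$ is the desired homotopy.
\end{proof}

We return to $Q=P_T$ and $D=\cX_1+\dots+\cX_r$, and take $D_1=\cX_1$. Put
$\mathbf d=\sum d_i$.

\begin{proposition}\label{iterate}
Let $Y$ be an effective divisor on $P_T$ with
$\cO(Y)\cong\cO_P(e)\boxtimes\cA$, where $e<\delta$ and $\cA$ is a line bundle
on $T$. Let $0\leq p\leq k<p+n$, and assume
$$R^{k-p}\pi_*\bigl(\Omega^p_{P_T}(\log D)\otimes\cO_P(-\nu)\bigr)=0
\quad\text{for all }\nu\geq\mathbf d-e.$$
Then $F^pH^k(P_T\setminus Y,D\setminus Y)=0$.
\end{proposition}

\begin{proof}
The $\cX_i$ are irreducible, and $\cO(Y-\cX_i)$ has no non-zero section because
$e<d_i$. So $Y$ and $D$ have no common component. Put
$$C_u=C(p,u,u+1-p),\qquad I_u=I(p,u,u+1-p).$$
Up to a line bundle from $T$, the term of $C_u$ in degree $a\geq p$ is
$\Omega^a_{P_T}(\log D)\otimes\cO_P(-\nu_{a,u})$, where
$$\nu_{a,u}=\mathbf d-(a-p+1)e+u(d_1-e).$$
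Now $\nu_{p,u}\geq\mathbf d-e$ and $T$ is affine. So the term in degree $p$ has
no cohomology in degree $k-p$, and therefore $I_u=I(p+1,u,u+1-p)$. By
Lemma~\ref{trade} this is contained in $I_{u+1}$. Together with
Lemma~\ref{pole} we obtain
$$F^pH^k\subset I_0\subset I_1\subset I_2\subset\cdots.$$

As $u\to\infty$, every $\nu_{a,u}$ tends to infinity. The term in degree $a$
contributes to $\bH^k(C_u)$ through its cohomology in degree $k-a\leq k-p<n$.
By Proposition~\ref{vanish}$(i)$ we get $\bH^k(C_u)=0$ for large $u$. Hence all
the $I_u$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first replace $\cW$ by a divisor. Let $g_1,\dots,g_l\in R^e\otimes\cO(T)$
define $\cW$. We may assume $\cW\neq P_T$. By Jouanolou's construction there is
an affine space bundle $J\to\P^{l-1}$ with $J$ affine. Let
$Y\subset P\times T\times J$ be the divisor $\sum\lambda_ig_i=0$, where the
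$\lambda_i$ are the coordinates of $\P^{l-1}$. The projection from the
complement of $Y$ to $\cV$ is a composite of two affine space bundles. It
therefore preserves the relative cohomology with its mixed Hodge structure. The
morphism $T\times J\to S$ satisfies the same hypotheses as $\phi$. So we may
assume that $\cW$ is the support of a divisor $Y$ as in
Proposition~\ref{iterate}.

For $\emptyset\neq\Sigma\subset\{1,\dots,r\}$ put
$D_\Sigma=\bigcup_{i\in\Sigma}\cX_i$. The open sets $\cV\setminus\cX_i$ cover
$\cV\setminus\cU$. This gives a Mayer-Vietoris spectral sequence of mixed Hodge
structures
$$E_1^{1-i,\,k'}=\bigoplus_{|\Sigma|=i}H^{k'}(\cV,D_\Sigma\cap\cV)
\ \Longrightarrow\ H^{k'+1-i}(\cV,\cU).$$
Assertion (1) is the vanishing of $F^0H^k$. So in all three cases we must prove
$F^pH^k(\cV,\cU)=0$, and we may assume $0\leq p\leq k\leq p+m$. By strictness it
suffices to show
$$F^pH^{k+i-1}(\cV,D_\Sigma\cap\cV)=0\qquad\text{for }|\Sigma|=i.$$

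We apply Propositions~\ref{iterate} and \ref{vanish} to the equations indexed
by $\Sigma$. The hypotheses on $\phi$ are inherited by this subfamily. Put
$b=k+i-1-p$, so that $0\leq b\leq m+r-1<n$. The twists which occur satisfy
$\nu\geq i\delta-e\geq1$. In case (1) we have $p=0$, and
Proposition~\ref{vanish}$(i)$ applies. In case (2),
$$\nu+(n-b-1)\delta\geq(n+p-k)\delta-e\geq k+r+c\geq p+b+1+c,$$
and $(ii)$ applies. In case (3) we have $\nu\geq k+i-1+\rho=p+b+\rho$, and
$(iii)$ applies. This proves (1), (2) and (3).

Since $\cV$ and $\cU$ are smooth, $H^k(\cV,\cU)$ has weights $\geq k-1$. As in
[N], the Hodge symmetry then gives
\begin{description}
\item[(2-3)] \qquad
$F^{\lfloor k/2\rfloor}H^k(\cV,\cU)=0\ \Longrightarrow\ H^k(\cV,\cU)=0.$
\end{description}
The last assertion of the theorem follows by taking $p=\lfloor k/2\rfloor$.
\end{proof}

\section{Noether-Lefschetz locus with arbitrary boundary}

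In this section $P=\P^n$ and $e<\delta$. Apply Theorem~\ref{main}(1) with $T$ a
point. It shows that $H^k(V)\to H^k(U)$ is bijective for $k<m$, and it gives an
exact sequence of mixed Hodge structures
\begin{description}
\item[(3-1)] \qquad
$0\to H^m(V)\to H^m(U)\overset{\partial}{\to}H^{m+1}(V,U).$
\end{description}
Thus $f\in S^p_{NL}(e)$ if and only if there are $W$ and
$\lambda\in\Hdg^pH^m(U)$ with $\partial\lambda\neq0$.

\begin{proof}[Proof of the estimate in Theorem~\ref{NL}]
The pairs $(f,W)$ are parametrized by $S\times(R^e)^l$ with $l=\dim R^e$.
Stratify this variety so that the pairs $(V,U)$ form a topological fiber bundle
over each stratum, and their cohomology groups form admissible variations of
mixed Hodge structure. The locus of Hodge classes of such a variation is a
countable union of algebraic varieties finite over the base ([BPS]). Hence
$S^p_{NL}(e)$ is a countable union of images of morphisms $\phi:T\to S$ with the
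following properties. The variety $T$ is smooth, connected and affine. It
carries a topologically locally trivial family (0-3), and a flat family of
classes
$$\lambda_t\in\Hdg^pH^m(U_t)\quad\text{with}\quad\partial\lambda_t\neq0.$$

Let $c$ be the codimension of $\phi(T)$ in $S$. The group
$\Gamma=GL_{n+1}\times\mathbb G_m^r$ acts on $S$ by substitution and by scaling
the equations. Replacing $T$ by $\Gamma\times T$ preserves the above properties
and does not increase $c$. After this replacement, the image of $d\phi$ at a
point over $f$ contains the elements
$$(0,\dots,f_i,\dots,0)\quad\text{and}\quad
\Bigl(z_a\frac{\partial f_1}{\partial z_b},\dots,
z_a\frac{\partial f_r}{\partial z_b}\Bigr),$$
where $z_0,\dots,z_n$ are the coordinates of $\P^n$. These elements generate
$\cE$, because the $X_i$ are smooth and transversal. After shrinking $T$,
generic smoothness shows that $\phi$ has defect $\leq c$.

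Suppose $c<(p+r-1)\delta-e-n$. Then Theorem~\ref{main}(2) with $k=m+1$ gives
$F^pH^{m+1}(\cV,\cU)=0$. The groups $H^k(V_t,U_t)$ vanish for $k\leq m$. So by
the Leray spectral sequence, the image of
$$H^{m+1}(\cV,\cU)\to H^{m+1}(V_t,U_t)$$
is the space of monodromy invariants. This space contains $\partial\lambda_t$,
which lies in $F^p$. Strictness gives $\partial\lambda_t=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{BH}]
Under the assumptions, $\Hdg^qH^q(V)\to\Hdg^qH^q(U)$ is bijective. The regulator
map commutes with restriction, so the first assertion follows. It remains to
recall that the conjecture holds for $V$ in the three cases. In degree $2$ it
holds for every smooth rational variety, by a theorem of Chatzistamatiou [C].
In case $(ii)$ the cohomology ring of $V$ is generated by the logarithmic
derivatives of units, by a theorem of Brieskorn [B]. In case $(iii)$ the same is
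true in degrees $q<n$, by [AS1, \S2].
\end{proof}

\section{Optimality of the estimates}

We first show that the condition $e<\delta$ is necessary.

\begin{proposition}
Let $X\subset\P^n$ be a smooth hypersurface of degree $d\geq n\geq3$. There is a
hypersurface $W$ of degree $d$ such that $H^2(V,U)\neq0$ and such that
$\Hdg^mH^m(V)\to\Hdg^mH^m(U)$ is not surjective. In particular
$S^m_{NL}(d)=S$.
\end{proposition}

\begin{proof}
Let $l_1,\dots,l_d$ be general linear forms. Let $W$ be defined by
$f+\varepsilon\,l_1\cdots l_d$ with $\varepsilon\neq0$ small. Then $W$ is smooth,
so $H^k(V)=0$ for $0<k<n$. On the other hand, $U$ is the complement in $X$ of
$d$ transversal hyperplane sections. For $1\leq k\leq m$ the class
$$d\log(l_1/l_d)\wedge\dots\wedge d\log(l_k/l_d)\in\Hdg^kH^k(U)$$
has a non-zero iterated residue. The cases $k=1$ and $k=m$ give the two
assertions.
\end{proof}

The next proposition completes the proof of Theorem~\ref{NL}. It extends the
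example of totally tangent lines in [AS1, \S4].

\begin{proposition}
Let $n=2$, $r=1$ and $1\leq e\leq d-2$. Then $S^1_{NL}(e)$ contains a subvariety
of codimension $d-e-2$ in $S$.
\end{proposition}

\begin{proof}
Consider the tuples consisting of a line $\{l=0\}$, distinct points
$x_1,\dots,x_e$ on it, and $f\in S$ which cuts on this line the divisor
$$(d-e+1)x_1+x_2+\dots+x_e.$$
For a given line and given points, this imposes $d$ linear conditions on $f$.
By Bertini's theorem a general solution defines a smooth curve. So the tuples
form a variety of dimension $\dim S+2+e-d$. Its projection to $S$ has finite
fibers, since $x_1$ is a flex of $X$ with tangent line $\{l=0\}$. The image thus
has codimension $d-e-2$.

For such a tuple, let $\{l_i=0\}$ be a general line through $x_i$. Let $W$ be
the union of these $e$ lines. Then $l/l_1$ is a unit on $U$. If its class came
from $V$, we would have
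$$d\log(l/l_1)=\sum_ia_i\,d\log l_i\ \text{ in }H^1(U,\C),\qquad \sum_ia_i=0.$$
Each line $\{l_i=0\}$ meets $X$ transversally at some point lying on none of the
other lines, nor on $\{l=0\}$. The residues at these points give $a_1=-1$ and
$a_i=0$ for $i>1$. This is a contradiction, so $f\in S^1_{NL}(e)$.
\end{proof}

\section{The Tate version}

Let $L$ be a finitely generated field over $\Q$ and put $G=\Gal(\Lb/L)$.
Beilinson's Tate conjecture for a smooth variety $U$ over $L$ in degree $q$ is
the surjectivity of
$$CH^q(U,q)\otimes\Ql\to H^q_{et}(U_{\Lb},\Ql(q))^G.$$
It is known for $q=1$ ([J, \S5]).

\begin{theorem}
Let $P=\P^n$, and let $f\in S(L)$ have algebraically independent coefficients
over $\Q$. Let $W\subset\P^n_L$ be defined in degree $e<\delta$, and assume
$(n-1)\delta-e\geq n+1$. Then
$$H^q_{et}(V_{\Lb},\Ql(q))^G\to H^q_{et}(U_{\Lb},\Ql(q))^G$$
is bijective for $q\leq m$. In particular, if $m\geq2$, Beilinson's Tate
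conjecture holds for $U$ in degree $2$.
\end{theorem}

\begin{proof}
For $q<m$ the bijectivity follows from Theorem~\ref{main}(1) and the comparison
theorem. For $q=m$ it suffices, by (3-1), to show that
$H^{m+1}_{et}(V_{\Lb},U_{\Lb};\Ql(m))$ has no invariants.

Write $L$ as the function field of a smooth, affine, geometrically connected
variety $T$ over a number field $L_0$. After shrinking $T$, the data extend to a
family (0-3) with $\phi$ smooth. We may also assume that its relative cohomology
sheaves are lisse and commute with base change. As in \S3, the invariants of the
geometric fundamental group of $T$ form the group
$H^{m+1}_{et}(\cV_{\Lb_0},\cU_{\Lb_0};\Ql(m))$.

Theorem~\ref{main}(2) gives $F^mH^{m+1}(\cV_\C,\cU_\C)=0$. So this mixed Hodge
structure has weights $\leq2m-2$. The Hodge weights agree with the weights of
Frobenius at almost all places of $L_0$ ([D2]). After the twist by $\Ql(m)$ they
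are all negative, so there are no Galois invariants.

It remains to verify the conjecture for $V$ in degree $2$. Let $\lambda$ be an
invariant class. By the case $q=1$, its residues along the divisorial components
$W_i$ of $W$ are the classes of elements $u_i\in L(W_i)^*\otimes\Ql$. The
residues of $\lambda$ in codimension two cancel, so
$\sum\operatorname{div}(u_i)=0$. Now $H^1(\P^n_L,\mathcal K_2)=L^*$. Hence, after
multiplying one $u_i$ by an element of $L^*\otimes\Ql$, the family $(u_i)$ is the
tame symbol of some $y\in CH^2(V,2)\otimes\Ql$. The difference between $\lambda$
and the class of $y$ has no residues. It therefore lies in a quotient of
$H^2_{et}(\P^n_{\Lb},\Ql(2))=\Ql(1)$. Being invariant, it is zero.
\end{proof}

\section{Implication on Chow groups and $K_1$ of surfaces}

In this section mixed Hodge structures are graded polarizable. We use the Hodge
realization, a tensor triangulated functor from geometric motives to the derived
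category of such structures (cf.\ [HM, Ch.~10], [Vo]). For a closed subset $Z$
of a smooth variety $Q$, it gives cycle maps to absolute Hodge cohomology
\begin{description}
\item[(6-1)] \qquad
$CH^p_Z(Q,j)\otimes\Q\to H^{2p-j}_{\cH,Z}(Q,\Q(p)).$
\end{description}
These maps are compatible with pull-back, localization and purity. Absolute
Hodge cohomology, with or without supports, fits into exact sequences
\begin{description}
\item[(6-2)] \qquad
$0\to\Ext^1(\Q,H^{i-1}(p))\to H^i_{\cH}(\Q(p))\to\Hom(\Q,H^i(p))\to0.$
\end{description}
The following lemma is standard (cf.\ [C, \S2.1]).

\begin{lemma}\label{wt1}
If $Q$ is quasi-projective and $Z$ has codimension $\geq p-1$, then (6-1) is
bijective for all $j$.
\end{lemma}

\begin{proof}
Stratify $Z$ by smooth subvarieties. Localization and purity reduce us to the
cycle maps without supports of a smooth variety $B$, in weights $w\leq1$ and in
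all degrees. By the same argument and induction on the dimension, we may assume
that $B$ is projective and connected. Recall that $\Ext^1(\Q,H)=0$ for a
polarizable Hodge structure $H$ of weight $\geq0$. So for $w<0$ both sides
vanish. For $w=0$ both sides are $\Q$, placed in degree $0$. For $w=1$ both are
$\C^*\otimes\Q$ in degree $1$ and $\operatorname{Pic}(B)\otimes\Q$ in degree $2$,
by the theorems of Abel-Jacobi and Lefschetz on divisors. They vanish in the
other degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chow}]
Put $i=2p-j$ and let $\alpha\in CH^p_Z(X,j)\otimes\Q$. We may assume
$Z\neq\emptyset$. Since the $X_i$ are ample, $\dim W\leq\dim Z+r$. So $W$ has
codimension $\geq p-1$ in $P$.

In case (1) let $T$ be a point. In cases (2) and (3) let $k_0$ be the chosen
field of definition of $P$. The data $f$, $W$ and $\alpha$ are defined over a
finitely generated $k_0$-algebra $A\subset\C$. The morphism from
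$\operatorname{Spec}A$ to $S$ is dominant, because $f$ is very general. After
localizing $A$ we may assume that it is smooth, and that the codimensions of $W$
and $Z$ are preserved. Put $T=\operatorname{Spec}(A\otimes_{k_0}\C)$. The
original data form the fiber over the point of $T$ given by $A\subset\C$.

In every case it suffices to lift the class on $\cX$ to $P_T$ and to restrict
the lift to this fiber. By Lemma~\ref{wt1} we must therefore prove the
surjectivity of
\begin{description}
\item[(6-3)] \qquad
$H^i_{\cH,\cW}(P_T,\Q(p))\to H^i_{\cH,\cZ}(\cX,\Q(p)).$
\end{description}
Let $N^k=H^k_{\cW}(P_T,\cX)$ be the relative cohomology with supports. By (6-2),
the map (6-3) is surjective if $N^i=0$ and $F^pN^{i+1}=0$. We have exact
sequences
$$H^{k-1}(\cV,\cU)\to N^k\to H^k(P_T,\cX).$$
In view of (2-3), it is enough to know that the following four groups vanish:
$$F^pH^{i+1}(P_T,\cX),\quad F^{p-j}H^{i}(P_T,\cX),\quad
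F^pH^{i}(\cV,\cU),\quad F^{p-1}H^{i-1}(\cV,\cU).$$

In case (1) all the degrees are $\leq i+1\leq m$, and Theorem~\ref{main}(1)
applies. In the other cases write each group as $F^aH^k$. Then
$k\leq i+1\leq2m$. For the first two groups $k-a\leq p-j+1\leq m$, and we use
Theorem~\ref{main} with the empty boundary and $e=0$. For the last two groups
$k-a=p-j<m$.

Case (3) now follows from Theorem~\ref{main}(3). In case (2) put $\mu=n-p+j-1$,
so that the hypothesis reads $\mu\delta\geq i+1+r$. For the first two groups,
$$(n+a-k)\delta\geq\mu\delta\geq k+r.$$
For the last two,
$$(n+a-k)\delta-e=\mu\delta+(\delta-e)\geq k+r.$$
So Theorem~\ref{main}(2) applies with $c=0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hyp}]
Apply Theorem~\ref{chow} with $p=2$ and $W=Y$. For $(n,j)=(3,1)$ the inequality
in case (2) is $d\geq5$. For $(n,j)=(4,0)$ it is $d\geq6$. For $n\geq6$ and
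$j=0$ we are in case (1). Finally $CH^2(\P^n)=\mathbb Zh^2$ and
$CH^2(\P^n,1)=h\cdot\C^*$. The regulator map is injective on
$h\cdot(\C^*\otimes\Q)$, because $\Q h$ is a direct summand of the Hodge
structure $H^2(X)$.
\end{proof}

\end{document}
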